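# Cyclic formality of framed little discs from Arnold's theorem and Stokes' formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that the Kimura–Stasheff–Voronov operad of framed genus zero curves is formal as a cyclic operad, over every field of characteristic zero. The formality map integrates Arnold's logarithmic forms over products of cubes and simplices. All the analysis reduces to one identity for $2\times2$ matrices and the fundamental theorem of calculus.

## 1. Introduction

Let $P=f\underline{\mathcal M}$ be the cyclic operad of stable genus zero curves with tangent rays at the marked points and nodes [KSV]. It is a cyclic model of the framed little 2-discs operad, and its homology is the Batalin–Vilkovisky operad $BV$ [G].

**Theorem.** *Let $k$ be a field of characteristic zero. The cyclic operad $C^{\mathrm{sing}}_*(P;k)$ is connected to its homology $H_*(P;k)=BV$ by a zigzag of quasi-isomorphisms of dg cyclic operads. The operads include the component with one marked point (arity zero), and the morphisms preserve units.*

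The case $k=\mathbb R$ is Theorem A of Giansiracusa and Salvatore [GS].

### Previous proofs

- The argument of [GS] uses a graph complex, semi-algebraic forms and Kontsevich's vanishing lemma. Merkulov [Me, §1] reports a mistake in it, found by Willwacher, and gives a proof of the same kind using hypergraphs.
- Campos, Idrissi and Willwacher [CIW, Theorem 3.1] prove cyclic formality over $\mathbb Q$ by extending the proofs of Tamarkin [T] and Ševera [Se]. This is the shortest earlier route I know. It needs the existence of a Drinfeld associator, the presentation of the operad of parenthesized ribbon braids, the asphericity of configuration spaces, and the homology of the Drinfeld–Kohno Lie algebras.
- Robertson and Singh [RS] give a proof through the action of the Grothendieck–Teichmüller group, following Petersen [P].
- Following an idea of Beilinson, Vaintrob [V] and Dupont, Panzer and Pym [DPP1] prove formality over $\mathbb C$ of the framed and unframed operads, as ordinary operads. They use log schemes and the Kato–Nakayama comparison theorem.

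The papers [GS, CIW, Me] also address compatibility with products of forms (Hopf formality). That refinement is not part of Theorem A of [GS], and I do not claim it.

### What is new

The theorem is known; the contribution is a simpler proof, which uses none of the machinery just listed. Beyond basic algebraic topology and the standard description of the moduli spaces, its only input is the following.

**Arnold's theorem [A].** *The $\mathbb C$-algebra of forms on $\mathrm{Conf}_n(\mathbb C)$ generated by the $d\log(z_i-z_j)$ maps isomorphically onto $H^*(\mathrm{Conf}_n(\mathbb C);\mathbb C)$.*

Integrating these forms gives a chain map from chains of little discs to homology. This map does not respect gluing, but it does so in the limit where the glued neck is pinched. The integral over the neck parameter is the homotopy between the two, and trees with several necks give all the higher homotopies. We obtain explicit morphisms of cyclic operads
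$$N(P)\xleftarrow{\ \varphi\ }W\xrightarrow{\ I\ }H_*(P;\mathbb C),$$
where $N$ denotes normalized rational singular chains and $W$ is an operad of trees. The explicit morphism $I$ is, to my knowledge, new. A short linear argument then replaces $\mathbb C$ by $\mathbb Q$.

Several ideas are borrowed, although we prove what we need of them.

- The cyclic operad of discs is Budney's [B].
- The operad $W$ is a Boardman–Vogt resolution in the chain form of Berger and Moerdijk [BM]. The map $\varphi$ is modelled on one of Salvatore [Sa].
- The use of holomorphic forms is Beilinson's idea, and the angles $\theta_{ab}$ below come from [GS].
- Our Stokes formula for Hadamard's finite part is an elementary case of the regularized ones in [ARTW, DPP2].
- Section 6 is an infinitesimal form of Sullivan's grading criterion [Su, GNPR, P]. For Euler derivations and descent, compare [Ma, E].

### Conventions

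Cyclic operads are indexed by non-empty finite sets. They have a unit and compositions
$$\circ\colon O(V'\sqcup x)\otimes O(V''\sqcup y)\to O(V),\qquad V=V'\sqcup V''\neq\emptyset .$$
Composition of maps is written by juxtaposition. Signs follow the Koszul rule. Chains are multiplied by the shuffle product, which is strictly associative and graded commutative.

It suffices to treat $k=\mathbb Q$ and extend scalars. We write $H=H_*(P;\mathbb Q)$, and a subscript $\mathbb C$ denotes complexification.

## 2. The moduli spaces

We recall the definition of $P$ from [KSV] and [GS, §2]. Let $G=PGL_2(\mathbb C)$. For distinct points $z_a\in\mathbb P^1$ with non-zero tangent vectors $v_a$, the numbers
$$u_{ab}=-\frac{v_av_b}{(z_a-z_b)^2}$$
are $G$-invariant.

The space $P(V)$ is a compact manifold with corners. Its interior is the space of distinct points $(z_a)_{a\in V}$ with tangent rays $\mathbb R_{>0}v_a$, modulo $G$. It is a point if $|V|=1$. If $V=\{a,b\}$, it is identified with $S^1$ by $u_{ab}/|u_{ab}|$.

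If $|V|\ge3$, then $P(V)$ is a torus bundle over the real oriented blow-up of $\overline{\mathcal M}_{0,V}$ along its boundary. Its points are stable curves with a tangent ray at each marked point and a ray in the tensor product of the two tangent lines at each node. A node with local coordinates $z,w$ and ray $\partial_z\otimes\partial_w$ is the limit of the smoothings $zw=s$ as $s\downarrow0$.

Composition with the one-point space forgets a marked point. Composition with $S^1$ rotates a ray. Every other composition joins two marked points into a node and tensors their rays.

Let $\theta_{ab}\colon P(V)\to S^1$ forget all points except $a$ and $b$. Forgetting is a composition, so associativity gives
$$
\theta_{ab}(p\circ q)=
\begin{cases}
\theta_{ab}(p)&a,b\in V',\\
\theta_{ab}(q)&a,b\in V'',\\
\theta_{ax}(p)\,\theta_{yb}(q)&a\in V',\ b\in V''.
\end{cases}\tag{1}
$$

On the interior, define the $G$-invariant functions
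$$\lambda_{abcd}=\frac{(z_a-z_b)(z_c-z_d)}{(z_a-z_c)(z_b-z_d)}\in\mathbb P^1,\qquad
\mu_{abc}=\text{phase of }\frac{v_a(z_b-z_c)}{(z_a-z_b)(z_a-z_c)}\in S^1 .$$
They extend continuously to $P(V)$, because they are pulled back from $\overline{\mathcal M}_{0,4}$ and from the closed manifold $P(\{a,b,c\})$. They satisfy
$$\lambda_{abcd}^2=\frac{u_{ac}u_{bd}}{u_{ab}u_{cd}}\ \text{ on the interior},\qquad \mu_{abc}^2=-\frac{\theta_{ab}\theta_{ac}}{\theta_{bc}}\ \text{ everywhere}.\tag{2}$$

**Lemma 1.** *For $|V|\ge3$, the functions $\lambda$ and $\mu$ embed $P(V)$ as a closed subset of a product of copies of $\mathbb P^1$ and $S^1$.*

*Proof.* By compactness we need only injectivity. A stable genus zero curve is determined by its cross-ratios [GHP]. Two points of $P(V)$ over the same curve differ by rotating the rays at the marked points and nodes through certain angles.

By (1), this rotates $\theta_{ab}$ through the sum of the angles along the path from $a$ to $b$, including those at $a$ and $b$. By (2) and continuity in the angles, it rotates $\mu_{abc}$ through the sum along the path from $a$ to the component $Y$ where the paths between $a,b,c$ meet. By stability every pair $(a,Y)$ arises in this way. If all these sums vanish modulo $2\pi$, then so does every angle. ∎

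## 3. Discs and necks

Let $X(V)$ be the complex manifold of tuples $(g_a)\in G^V$ with distinct centres $z_a=g_a(0)$, modulo left multiplication by $G$. Putting $v_a=g_a'(0)$ defines a map $\pi\colon X(V)\to P(V)$ and functions $u_{ab}\colon X(V)\to\mathbb C^*$.

Write $\beta(M)$ for the upper right entry of a $2\times2$ matrix $M$. Taking $g_a=\mathrm{id}$ shows that
$$u_{ab}=\frac{-\det M}{\beta(M)^2}\qquad\text{for any matrix $M$ representing }g_a^{-1}g_b.\tag{3}$$
Let $A(V)$ be the $\mathbb C$-algebra of closed forms on $X(V)$ generated by the $\omega_{ab}=d\log u_{ab}$.

Let $D(V)\subset X(V)$ be the subset where the open discs $g_a(\{|z|<1\})$ are disjoint. For $0<s\le1$ put $\iota_s(z)=s/z$. Given $p=(g_a)\in D(V'\sqcup x)$ and $q=(g_b)\in D(V''\sqcup y)$, choose representatives with
$$g_y=g_x\iota_s,$$
and discard $g_x$ and $g_y$. In the coordinate $z=g_x^{-1}$, the remaining discs of $p$ lie in $|z|>1$ and those of $q$ lie in $|z|<s$. So the result is a point $p\circ_s q\in D(V)$, the *gluing with neck $s$*.

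Gluing is symmetric because $\iota_s$ is an involution, and gluings at different discs commute. Thus $\circ_1$ makes $D$ a cyclic operad, with unit $\epsilon=(\mathrm{id},\iota_1)$. Let $C(V)$ be the rational chain complex spanned by the singular simplices of $D(V)$ that are smooth as maps to $X(V)$. Then $C$ is a dg cyclic operad.

**Lemma 2.** *(a) The map $\pi$ is a homotopy equivalence, and $\pi_*\colon C(V)\to N(P(V))$ is a quasi-isomorphism.*

*(b) The map $A(V)\to H^*(X(V);\mathbb C)\cong H^*(P(V);\mathbb C)$ is an isomorphism. Under it, pullback along a composition of $P$ is the algebra map $\kappa\colon A(V)\to A(V'\sqcup x)\otimes A(V''\sqcup y)$ sending $\omega_{ab}$ to*
$$\omega_{ab}\otimes1,\qquad 1\otimes\omega_{ab},\qquad \omega_{ax}\otimes1+1\otimes\omega_{yb}$$
*in the three cases of (1).*

*Proof.* Fix $o\in V$, put $n=|V|-1$, and normalize $g_o=\iota_1$. Every other $g_a$ is uniquely of the form $z\mapsto z_a+v_az/(1-c_az)$, so
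$$X(V)=\mathrm{Conf}_n(\mathbb C)\times(\mathbb C^*)^n\times\mathbb C^n.$$
The map $\pi$ forgets the $c_a$ and the $|v_a|$, and divides by translations and positive dilations. It is therefore a homotopy equivalence onto the interior of $P(V)$, and hence to $P(V)$.

Replacing each $g_a(z)$ by $g_a(rz)$, with $0<r\le1$, is a smooth homotopy that preserves $D(V)$. For small $r$ it carries any given compact subset of $X(V)$ into $D(V)$. So $C(V)$ has the same homology as the smooth chains of the manifold $X(V)$, and these compute singular homology. This proves (a).

In these coordinates $u_{oa}=v_a$, so $A(V)$ is generated by the $d\log v_a$ and the $d\log(z_a-z_b)$. Arnold's theorem and the Künneth formula give the isomorphism in (b). Since $\theta_{ab}\pi=u_{ab}/|u_{ab}|$, the form $\omega_{ab}$ corresponds to the class $\theta_{ab}^*[dz/z]$. The formula for $\kappa$ now follows from (1). ∎

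### Gluing along a tree

Let $T$ be a finite tree with legs labelled by $V$ and with set of internal edges $E$. "Edge" will always mean internal edge. Vertices of valence one and two are allowed. For a vertex $v$, write $D(v)$ and $C(v)$ for the values of $D$ and $C$ on the set of half-edges and legs at $v$.

Choose smooth simplices $\sigma_v\colon\Delta^{n_v}\to D(v)$, and put
$$K=\prod_v\Delta^{n_v},\qquad Q=[0,1]^E\times K,\qquad Q^+=(0,1]^E\times K.$$
Gluing with neck $s_e$ at each edge $e$ defines a smooth map
$$\Psi\colon Q^+\to D(V).$$
Cutting an edge $e$ gives two trees, with legs $V'\sqcup x$ and $V''\sqcup y$. We mark their data by one and two primes. The face $s_e=0$ of $Q$ is then $Q'\times Q''$.

The next lemma is the key computation. Let $[a,b]$ be the set of edges on the path between the legs $a$ and $b$.

**Lemma 3.** *We have*
$$\Psi^*u_{ab}=U_{ab}\prod_{e\in[a,b]}s_e,$$
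*where $U_{ab}$ is smooth and nowhere zero on all of $Q$. On a face $s_e=0$, the function $U_{ab}$ equals $U'_{ab}$, $U''_{ab}$ or $U'_{ax}U''_{yb}$ in the three cases of (1).*

*Proof.* The map $\iota_s$ has matrix $J_s=\begin{pmatrix}0&s\\1&0\end{pmatrix}$. If $s_1,\dots,s_m$ are the necks along the path, then $g_a^{-1}g_b$ has matrix
$$M=M_0J_{s_1}M_1\cdots J_{s_m}M_m,$$
where $M_i$ is the transition matrix between two discs at the $i$-th vertex of the path. By (3), the stated formula holds with
$$U_{ab}=\frac{\prod_{i=0}^m(-\det M_i)}{\beta(M)^2}.$$
This does not depend on the scaling of the $M_i$, and $\beta(M)$ is a polynomial in the $s_i$. If all $s_i>0$, then $\beta(M)\ne0$, because the centres of the discs $a$ and $b$ are distinct. For any two matrices,
$$\beta(M'J_0M'')=\beta(M')\,\beta(M'').$$
By induction on $m$, this shows that $\beta(M)\neq0$ on all of $Q$. It also gives the factorization on the face $s_e=0$ when $e\in[a,b]$. If $e\notin[a,b]$, the whole path lies in one of the two trees, which gives the other two cases. ∎

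**Lemma 4.** *The map $\pi\Psi$ extends to a continuous map $\Phi\colon Q\to P(V)$. On a face $s_e=0$ it is the operadic composite $\Phi'\circ\Phi''$.*

*Proof.* By Lemma 3, each $\theta_{ab}\pi\Psi=U_{ab}/|U_{ab}|$ extends to $Q$. This gives the extension when $|V|\le2$.

Let $|V|\ge3$. By (2), the pullback of $\mu_{abc}^2$ extends to $Q$, and the pullback of $\lambda_{abcd}^2$ is a nowhere zero continuous function on $Q$ times $\prod_e s_e^{2k_e}$. Here $k_e=1$ if $e$ separates $\{a,b\}$ from $\{c,d\}$, $k_e=-1$ if $e$ separates $\{a,c\}$ from $\{b,d\}$, and $k_e=0$ otherwise. In a tree the values $1$ and $-1$ cannot both occur. Since $Q$ and $Q^+$ are convex, we may take square roots. So the pullbacks of $\mu_{abc}$ and $\lambda_{abcd}$ extend continuously to $Q$, with values in $S^1$ and $\mathbb P^1$. Lemma 1 now gives $\Phi$.

By continuity, it suffices to check the face formula where all the other necks are positive. Gluing those necks first reduces it to
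$$\lim_{s\downarrow0}\pi(p\circ_sq)=\pi(p)\circ\pi(q).$$
Up to exchanging $p$ and $q$, there are three cases.

- If both have at least three discs, then $\pi(p\circ_sq)$ is the smoothing $zw=s$ of the right side, where $z=g_x^{-1}$ and $w=g_y^{-1}$.
- If $q$ has one disc, both sides forget $x$.
- Suppose $q$ has two discs $y,b$, and let $f=g_y^{-1}g_b$. In the coordinate $g_x^{-1}$, the disc $b$ of $p\circ_sq$ is $z\mapsto s/f(z)$. Its centre tends to $0$, and its derivative at $0$ is $s\,u_{yb}(q)$. So the limit is $\pi(p)$ with the ray at $x$ rotated by $\pi(q)\in S^1$. ∎

## 4. The operad of trees

Let $L$ be the cellular chain complex of $[0,1]$. It has basis $[0],[1],\gamma$, with $d\gamma=[1]-[0]$. Take the direct sum, over trees $T$ with legs $V$, of the complexes
$$\bigotimes_{e\in E}L\ \otimes\ \bigotimes_vC(v).\tag{4}$$
Identify isomorphic labelled trees. Also identify a tree having an edge labelled $[1]$ with the tree obtained by contracting that edge and composing the chains at its ends. Finally adjoin a formal unit $\mathbf 1$ when $|V|=2$. Call the result $\widetilde W(V)$. Grafting along a new edge labelled $[0]$ makes $\widetilde W$ a dg cyclic operad.

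Call a labelled tree a *$\gamma$-tree* if all its edges are labelled $\gamma$; this includes one-vertex trees. Since $C$ is a cyclic operad, contracting all the $[1]$-edges gives a well-defined normal form. Cutting the $[0]$-edges then shows that, ignoring the differential, $\widetilde W$ is the free cyclic operad on the span of the $\gamma$-trees.

It remains to identify $\mathbf 1$ with the $0$-simplex $\epsilon$. Call a $\gamma$-tree *special* if it has at least one edge and has a vertex labelled $\epsilon$. Such a vertex is of one of two types. Their effect on $\Psi$ follows from $\iota_s\iota_1\iota_r=\iota_{sr}$ and $\iota_s\iota_1(z)=sz$.

- **Type A.** The vertex joins two edges $e,f$. Then $\Psi$ depends on $s_e$ and $s_f$ only through $s_es_f$.
- **Type B.** The vertex joins an edge $e$ to a leg $a$. Then the only effect of $s_e$ is to replace $g_a(z)$ by $g_a(s_ez)$.

Let $R$ be the ideal generated by $\epsilon-\mathbf 1$ and the special trees, and put $W=\widetilde W/R$. This just eliminates generators. So, ignoring the differential, **$W$ is free** on the span of the $\gamma$-trees whose vertices are labelled by simplices other than $\epsilon$.

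**Lemma 5.** *We have $dR\subset R$, and the inclusion of one-vertex trees $j\colon C(V)\to W(V)$ is a quasi-isomorphism of complexes.*

*Proof.* Let $t$ be special, with a chosen $\epsilon$-vertex. Every term of $dt$ in which this vertex survives and still meets a $\gamma$-edge lies in $R$. In type A the other terms contract $e$ or $f$. They are the same labelled tree, with the opposite signs of $[1]\otimes\gamma-\gamma\otimes[1]$, so they cancel. In type B the other terms are $\pm(t_0-t_0\circ\epsilon)\in R$, where $t_0$ is $t$ with $e$ contracted. Hence $dR\subset R$.

Let $F_n\subset W(V)$ be the subcomplex spanned by trees with at most $n$ vertices. By freeness, $j$ identifies $C(V)$ with $F_1$. Let $n\ge2$. In $F_n/F_{n-1}$, every term of the differential that contracts an edge or creates an $\epsilon$-vertex vanishes. Therefore
$$F_n/F_{n-1}=\bigoplus_T\Big(\bigotimes_{e\in E}L/\mathbb Q[1]\ \otimes\ \bigotimes_v\overline C(v)\Big)_{\mathrm{Aut}(T)},$$
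summed over isomorphism classes of trees with $n$ vertices. Here $\overline C(v)$ is $C(v)/\mathbb Q\epsilon$ for bivalent $v$ and is $C(v)$ otherwise. The quotient of $L$ by the span of $[1]$ is acyclic, $E$ is non-empty, and coinvariants of finite groups are exact over $\mathbb Q$. So each $F_n/F_{n-1}$ is acyclic. Since $W(V)=\bigcup F_n$, the lemma follows. ∎

A basis element $t$ of (4) consists of simplices $\sigma_v$ and edge labels. It determines an oriented face $Q_t$ of $Q$: the labels $[0]$, $[1]$ and $\gamma$ mean $s_e=0$, $s_e=1$ and $s_e$ free. Koszul signs are the orientation signs for reordering factors, and $dt$ corresponds to the oriented boundary of $Q_t$. Let $[Q_t]$ be the shuffle product of the fundamental chains of the factors of $Q_t$, and put
$$\varphi(t)=\Phi_*[Q_t]\in N(P(V)).$$

**Proposition 6.** *This defines a quasi-isomorphism of cyclic operads $\varphi\colon W\to N(P)$.*

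*Proof.* The shuffle product is a natural, associative and graded commutative chain map. So $\varphi$ commutes with $d$ and with isomorphisms of trees. It respects contraction of $[1]$-edges because $\circ_1$ is the composition of $D$. It respects grafting by Lemma 4. It sends $\epsilon$ to the unit.

Let $t$ be special. In type A, exchanging $s_e$ and $s_f$ preserves $\Phi$ and negates $[Q_t]$, so $\varphi(t)=0$. In type B, $\Phi$ is independent of $s_e$, so all the simplices of $\varphi(t)$ are degenerate. Thus $\varphi$ is defined on $W$.

Finally $\varphi j=\pi_*$, so $\varphi$ is a quasi-isomorphism by Lemmas 2(a) and 5. ∎

## 5. Integration

Call a form on $Q^+$ *logarithmic* if it is a polynomial in the $ds_e/s_e$ whose coefficients are smooth complex forms on $Q$. Fix one variable $s=s_e$. A logarithmic form can be written uniquely as
$$\eta=\eta_0(s)+\frac{ds}{s}\wedge\eta_1(s),$$
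where $\eta_0$ and $\eta_1$ are logarithmic forms in the other variables, depending smoothly on $s\in[0,1]$.

Define the *restrictions* of $\eta$ to the faces $s=0$ and $s=1$ to be $\eta_0(0)$ and $\eta_0(1)$. Both are maps of dg algebras. They kill $ds/s$ and agree with ordinary restriction on smooth forms. Define the *finite part* of the integral over $s$ by
$$\mathrm{fp}(\eta)=\int_0^1\big(\eta_1(s)-\eta_1(0)\big)\frac{ds}{s}.$$
This is a logarithmic form in the other variables. Let $d'$ be the differential in those variables. The coefficient of $ds/s$ in $d\eta$ is $s\,\partial_s\eta_0-d'\eta_1$, so the fundamental theorem of calculus gives
$$\mathrm{fp}(d\eta)=\eta_0(1)-\eta_0(0)-d'\,\mathrm{fp}(\eta).\tag{5}$$

Define $\int^{\mathrm{fp}}_{Q_t}\eta$ by restricting $\eta$ to $Q_t$, taking the finite part in each free $s_e$, and integrating over $K$. It is zero unless $\deg\eta=\dim Q_t$. Explicitly, suppose the restricted form is
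$$f\,\frac{ds_1}{s_1}\wedge\dots\wedge\frac{ds_m}{s_m}\wedge\mathrm{vol}_K .$$
Replace $f$ by $\prod_i(1-r_i)f$, where $r_i$ sets $s_i=0$. The new function is $s_1\cdots s_m$ times a smooth function, and we take the ordinary integral.

This description shows that permuting variables changes $\int^{\mathrm{fp}}$ only by the orientation sign, and that Fubini's product formula holds. By (5), induction on $m$ and the ordinary Stokes formula on $K$,
$$\int^{\mathrm{fp}}_{Q_t}d\eta=\int^{\mathrm{fp}}_{\partial Q_t}\eta.\tag{6}$$

By Lemma 3,
$$\Psi^*\omega_{ab}=d\log U_{ab}+\sum_{e\in[a,b]}\frac{ds_e}{s_e}.\tag{7}$$
Hence $\Psi^*\omega$ is logarithmic for every $\omega\in A(V)$. By Lemma 2(b), $H_{\mathbb C}(V)$ is the dual of $A(V)$. So we can define $I(t)\in H_{\mathbb C}(V)$ by
$$\boxed{\ \langle I(t),\omega\rangle=\int^{\mathrm{fp}}_{Q_t}\Psi^*\omega\qquad(\omega\in A(V)).\ }$$

**Proposition 7.** *This defines a quasi-isomorphism of cyclic operads $I\colon W_{\mathbb C}\to H_{\mathbb C}$.*

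*Proof.* The forms $\omega$ are closed, so $I(dt)=0$ by (6). The definition is compatible with isomorphisms of trees and with relabelling of legs. It respects contraction of $[1]$-edges because the shuffle product triangulates a product of two simplices.

On a face $s_e=0$ we have
$$\Psi^*\omega\,|_{s_e=0}=(\Psi'\times\Psi'')^*\kappa(\omega).$$
Indeed both sides are algebra maps in $\omega$, and they agree on each $\omega_{ab}$ by (7) and Lemma 3. Since $\kappa$ is dual to composition in $H_{\mathbb C}$, Fubini's formula gives $I(t'\circ t'')=I(t')\circ I(t'')$.

The element $I(\epsilon)$ is the class of a point, which is the unit. Let $t$ be special. In type A, exchanging $s_e$ and $s_f$ preserves $\Psi$ and reverses the orientation, so $I(t)=0$. In type B, no function $U_{bc}$ depends on $s_e$. The coefficient of $ds_e/s_e$ in $\Psi^*\omega$ is then independent of $s_e$, and its finite part is zero. Thus $I$ is defined on $W_{\mathbb C}$.

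Finally, $Ij$ is ordinary integration over chains in $D(V)$. It induces $\pi_*$ on homology, so $I$ is a quasi-isomorphism by Lemmas 2 and 5. ∎

Propositions 6 and 7 prove the theorem over $\mathbb C$.

## 6. Rational coefficients

An *Euler derivation* of a dg cyclic operad is an equivariant chain map $\delta$ of degree zero such that
$$\delta(p\circ q)=\delta p\circ q+p\circ\delta q,$$
and such that $\delta$ acts on the $n$-th homology as multiplication by $n$, for every $n$. These are linear equations in $\delta$, which is why a complex solution gives a rational one.

**Lemma 8.** *The rational operad $W$ has an Euler derivation.*

*Proof.* Since $H_{\mathbb C}$ has zero differential, the quasi-isomorphism $I$ is surjective, and its kernel $Z$ is acyclic. Choose $h\colon Z\to Z$ of degree one with $dh+hd=\mathrm{id}$. By averaging, we may take $h$ equivariant.

We construct a derivation $\delta$ of $W_{\mathbb C}$ satisfying
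$$d\delta p=\delta dp,\qquad I\delta p=\deg(p)\,Ip.\tag{8}$$
Since $W_{\mathbb C}$ is free, it suffices to define $\delta$ and check (8) on generators. We use induction on degree.

Let $g$ be a generator of degree $n$. All degrees in $W$ are non-negative, so $dg$ involves only generators of degree less than $n$. Hence $z=\delta dg-n\,dg$ is already defined. By induction it is a cycle, and it lies in $Z$ because $Idg=0$. Put
$$\delta g=ng+hz.$$
Then $d\delta g=n\,dg+z=\delta dg$ and $I\delta g=n\,Ig$, as required.

If $p$ is a cycle of degree $n$, then by (8) the element $\delta p-np$ is a cycle in $Z$, so $\delta p-np=dq$ for some $q$.

Now choose a $\mathbb Q$-linear map $\rho\colon\mathbb C\to\mathbb Q$ with $\rho(1)=1$. Applied to coefficients, it gives an equivariant chain map $\rho\colon W_{\mathbb C}\to W$. This map fixes $W$ and commutes with composition by elements of $W$. So $\rho\delta|_W$ is a derivation of $W$ commuting with $d$. For a rational cycle $p$ as above, $\rho\delta p-np=d\rho q$. Thus $\rho\delta|_W$ is an Euler derivation. ∎

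**Lemma 9.** *A non-negatively graded dg cyclic operad $W$ over $\mathbb Q$ with an Euler derivation $\delta$ is formal.*

*Proof.* Let $\Omega=\mathbb Q[\tau,d\tau]$ be the polynomial de Rham algebra of the line, with $d\tau$ in degree $-1$. For each integer $m\ge0$, let $B^m$ be $\Omega\otimes W$ with the differential
$$d_{\Omega\otimes W}+d\tau\cdot(m-\delta).$$
This squares to zero because $\delta$ commutes with $d$. Because $\delta$ is a derivation, the $\Omega$-linear compositions $B^m\otimes B^{m'}\to B^{m+m'}$ are chain maps, and $\mathbf 1\in B^0$ is a cycle. So $B=\bigoplus_mB^m$ is a dg cyclic operad. Setting $\tau=d\tau=0$ on each summand gives a morphism $B\to W$.

Consider the exact sequence of complexes
$$0\to d\tau\cdot W[\tau]\to B^m\to W[\tau]\to0.$$
Its connecting map on $H_n(W)[\tau]$ is $\partial_\tau+m-n$. For $n\ne m$ this is bijective, since $\partial_\tau$ is locally nilpotent. For $n=m$ it is surjective, and its kernel is the space of constants $H_m(W)$. Hence the homology of $B^m$ is concentrated in degree $m$ and maps isomorphically to $H_m(W)$. So $B\to W$ is a quasi-isomorphism.

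Let $B'\subset B$ be spanned, in each $B^m$, by the cycles of degree $m$ and all elements of degree greater than $m$. This is a dg cyclic suboperad, and its inclusion is a quasi-isomorphism. Map $B'$ to $H_*(B)\cong H_*(W)$ by sending each cycle of degree $m$ in $B^m$ to its class, and the elements of higher degree to zero. Both the degree and the index $m$ add under composition, so this is a morphism of dg cyclic operads. It is a quasi-isomorphism by the computation above. We obtain
$$W\xleftarrow{\ \sim\ }B'\xrightarrow{\ \sim\ }H_*(W).\qquad∎$$

**Proof of the theorem.** Normalization of chains, Proposition 6, and Lemmas 8 and 9 give unit-preserving quasi-isomorphisms of dg cyclic operads
$$C_*^{\mathrm{sing}}(P;\mathbb Q)\longrightarrow N(P)\xleftarrow{\ \varphi\ }W\longleftarrow B'\longrightarrow H_*(W)\cong H_*(P;\mathbb Q).$$
Tensoring with $k$ completes the proof. ∎
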